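\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{undtheo}[theo]{Undecidability Theorem}

\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\FF{\mathbb F}
\def\triv{\underline{\mathbb Z}}
\def\mm{\mathcal M}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Minimal Morse and Novikov complexes]{Gluing and undecidability for minimal Morse and Novikov complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq 6$ it is undecidable whether a closed manifold with
fundamental group $\ZZ^8$ carries a perfect Morse function. Sharpness of the
Novikov inequalities is likewise undecidable for each class $\xi:\ZZ^m\to\RR$
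whose kernel has rank at least $8$. The theorems of Smale and Farber on the least
number of critical points therefore have no effective extension to free abelian
fundamental groups. The examples are obtained by gluing copies of one cobordism.
The same construction gives a single manifold whose cyclic covers have
non-computable Morse--Novikov numbers, and it shows that the number of flow lines
needed in a minimal Morse complex has no computable bound. For the fundamental
group $\ZZ$ we show that the least number of critical points is computable.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction.}

The Morse complex of a function and the Novikov complex of a closed $1$-form are
freely generated by the critical points, so they contain more information than
their homology. Cornea and Ranicki \cite{CR} proved that a Morse complex is always
locally as small as possible: it is a retract of the complex of each sufficiently
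$C^0$-close function. They proved the same for circle-valued functions, and they
assembled the Novikov complex algebraically from copies of one fundamental domain.
This paper is about the global question which lies behind such results: how small
can the complex be made? For a closed manifold $W$ and $\xi\in H^1(W;\RR)$ let
$\mm(W,\xi)$ be the least number of zeros of a Morse form in the class $\xi$. Thus
$\mm(W)=\mm(W,0)$ is the Morse number of $W$. For a non-zero integral class,
$\mm(W,\xi)$ is the Morse--Novikov number, the least number of critical points of
a Morse function $W\to S^1$ in the corresponding homotopy class.

\

In dimensions $n\geq 6$ there are three classical answers. Smale \cite{Sm} showed
that the Morse inequalities, with their torsion terms, are sharp if $W$ is simply
connected. Farber \cite{Fa1} showed that the Novikov inequalities \cite{No} are
sharp if $\pi_1(W)=\ZZ$ and $\xi\neq0$. For $\pi_1(W)=\ZZ^m$ and $4$-connected
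universal cover, Pajitnov \cite{Pa} proved sharpness for the rational classes in
an open dense subset of $H^1(W;\RR)$. In each case $\mm(W,\xi)$ can be computed
from a triangulation. For arbitrary groups this is impossible, because the sphere
cannot be recognized (Novikov, see \cite{VKF}). That obstacle comes from group
theory, and it says nothing about manifolds with a given free abelian group. For
these one could still hope for finer inequalities which are sharp for every class,
including $\xi=0$.

\

Our main result, the Undecidability Theorem \ref{theo:main}, shows that no
computable inequalities can do this. Fix $n\geq 6$ and any $\xi:\ZZ^m\to\RR$ whose
kernel has rank at least $8$. We construct closed $n$-manifolds $W_k$ with
fundamental group $\ZZ^m$ by inserting $k$ copies of a fixed cobordism into a
fixed manifold. {\em No algorithm decides, given $k$, whether $\mm(W_k,\xi)$
equals the sum of the Novikov--Betti numbers of $W_k$.} For $\xi=0$ this says that
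the existence of a perfect Morse function is undecidable for closed $n$-manifolds
with fundamental group $\ZZ^8$ and torsion-free homology.

\

The proof occupies Section \ref{sec:one}. In \S\ref{basic} we associate a
cobordism to a module and estimate, from both sides, the number of critical points
needed when several such cobordisms are glued together. In \S\ref{powers} we
construct the module. The gluing is additive, but the question whether the
resulting complex can be shortened is not linear. Over a $4$-dimensional family of
real characters of the fundamental group, the image of one differential in a
perfect complex has to be a plane bundle. The square of its Euler class is
prescribed by $k$, and this condition is a system of Diophantine equations.
Equations of this kind were used by Manin and Weinberger \cite{MW} for immersions.
The relation with their work and with that of Swan \cite{Sw1} is discussed in
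Remark \ref{rem:credit}.

\

Section \ref{sec:two} contains four applications of these constructions. In
\S\ref{size} we show that when $W_k$ does have perfect Morse functions, the least
number of flow lines in their Morse complexes is not bounded by any computable
function of $k$. In \S\ref{lagr} we show that the least number of transverse
intersections of the zero section of $T^*W_k$ with its Hamiltonian images is not
computable. In \S\ref{circle} we return to the situation of \cite{CR}. For each
recursively enumerable set $A$ we find {\em one} closed manifold with fundamental
group $\ZZ^9$, and an integer $\beta$, with the following property. For
square-free $k$, the Morse--Novikov number of its $k$-fold cyclic cover is
$\beta k+8$ if $k\in A$, and is at least $\beta k+12$ otherwise. Finally,
\S\ref{cyclic} gives a positive result: an algorithm for the Morse number when
$n\geq6$ and $\pi_1(W)=\ZZ$. The groups $\ZZ^2,\dots,\ZZ^7$ are not settled here;
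see Remark \ref{rem:final}.

\section{Cobordisms and modules}\label{sec:one}

\subsection{Basic constructions}\label{basic}

This subsection relates numbers of critical points to numbers of generators of
modules. The methods are those of classical handle theory; compare Sharko
\cite{Sh}.

\subsubsection{Definitions.}
Throughout, $W$ is a closed connected smooth manifold of dimension $n\geq6$, the
group $\pi=\pi_1(W)$ is free abelian, and $\Lambda=\ZZ[\pi]$. We write $C(W)$ for
the cellular chain complex of the universal cover, and $\mu(P)$ for the least
number of generators of a module $P$. Recall that $Wh(\pi)=0$ \cite{Ba} and that
finitely generated projective $\Lambda$-modules are free \cite{Sw2}.

For $\xi\in H^1(W;\RR)={\rm Hom}(\pi,\RR)$ the Novikov ring $\Lambda_\xi$ consists
of the sums $\sum n_gg$ which, for each $c\in\RR$, have only finitely many terms
with $\xi(g)>c$. If $\xi=0$ it is $\Lambda$. A {\it Morse form} is a closed
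$1$-form $\omega$ with nondegenerate zeros, and $c_i(\omega)$ is the number of
zeros of index $i$. If $[\omega]=\xi$, the Novikov complex of $\omega$ is free of
rank $c_i(\omega)$ in degree $i$ and is chain equivalent to
$\Lambda_\xi\otimes_\Lambda C(W)$ \cite{La}, \cite{Fa2}. For $\xi=0$ it is the
Morse complex with coefficients in $\ZZ[\pi]$.

For a ring $S$ let $S((z))$ denote the ring of series $\sum a_\gamma z^\gamma$
with coefficients in $S$ and real exponents, only finitely many of which lie below
any given bound. Fix a field $\kappa$, of characteristic $2$ if $W$ is not
orientable. The field $\FF=\kappa((z))$ is a $\Lambda_\xi$-algebra by
$g\mapsto z^{-\xi(g)}$. Put
$$b_i(W,\xi)~=~\dim_\FF H_i(\FF\otimes_\Lambda C(W))~,\qquad
b(W,\xi)~=~\sum_i b_i(W,\xi)~.$$
For $\xi=0$ these are the Betti numbers over $\kappa$. They can be computed over
the fraction field of $\kappa[\xi(\pi)]$, so they are the same for $\xi$ and
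$-\xi$. By Poincar\'e duality $b_i(W,\xi)=b_{n-i}(W,\xi)$.

\begin{defi}{\rm
(i) A Morse form in the class $\xi$ is {\it perfect} if it has exactly $b(W,\xi)$
zeros.\\
(ii) The {\it defect} of a finitely generated $\Lambda_\xi$-module $P$ is
$$\delta(P)~=~\min_{j\geq0}\big(\mu(P\oplus\Lambda_\xi^j)-j\big)
-\dim_\FF(\FF\otimes P)~.\eqno{\qed}$$}
\end{defi}

The sequence $\mu(P\oplus\Lambda_\xi^j)-j$ is non-increasing. Hence the defect is
the same for {\it stably isomorphic} modules, that is, for modules which become
isomorphic after adding free summands of finite, possibly different, ranks. If
$\xi=0$ the sequence is constant. Indeed, given a surjection
$\Lambda^{g+j}\to P\oplus\Lambda^j$, the kernel of its second component is
projective, hence free of rank $g$, and it maps onto $P$.

\subsubsection{Lower bounds and cancellation.}

\begin{lem}\label{lem:lower}
Let $C$ be a finite free $\Lambda_\xi$-complex chain equivalent to
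$\Lambda_\xi\otimes C(W)$, and let $\rho_i$ be the rank of $\FF\otimes d_{i+1}$.\\
{\rm (i)} The stable isomorphism class of $\coker(d_{i+1})$ does not depend on
$C$. Denote its defect by $\delta_i(W,\xi)$.\\
{\rm (ii)} The total rank of $C$ is $b(W,\xi)+2\sum_i\rho_i$, and
$\rho_i\geq\delta_i(W,\xi)$.\\
{\rm (iii)} $\mm(W,\xi)\geq b(W,\xi)+2\delta_2(W,\xi)+2\delta_2(W,-\xi)$.
\end{lem}

\begin{proof}
(i) The mapping cylinder of a chain equivalence $C\to C'$ is the direct sum of
either one of $C,C'$ with a finite free contractible complex. The cokernels of the
differentials of such a contractible complex are stably free.\\
(ii) If $c_i$ is the rank of $C_i$, then
\begin{equation}\label{eq:ranks}
c_i~=~b_i(W,\xi)+\rho_i+\rho_{i-1}~.
\end{equation}
The module $\coker(d_{i+1})$ has $c_i$ generators, and its tensor product with
$\FF$ has dimension $c_i-\rho_i$.\\
(iii) Apply (ii) to the Novikov complexes of $\omega$ and $-\omega$. Since
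$c_i(-\omega)=c_{n-i}(\omega)$, duality and (\ref{eq:ranks}) give
$\rho_2(-\omega)=\rho_{n-3}(\omega)$. As $n-3\neq2$, the terms $\rho_2(\omega)$
and $\rho_{n-3}(\omega)$ contribute separately to the sum in (ii).
\end{proof}

The ends $\partial_\pm V$ of a cobordism $V$ are allowed to have boundary. In that
case $V$ is a product along this boundary, and all handles are kept away from it.

\begin{lem}\label{lem:cancel}
Let $V$ be a connected cobordism of dimension $n\geq6$ with connected ends, such
that $\pi_1(\partial_\pm V)\to\pi_1(V)$ are isomorphisms of free abelian groups.
Suppose given a handle decomposition on $\partial_-V$ with $c_j$ handles of index
$j$, all indices lying in $[2,n-2]$, and let $(C,d)$ be its chain complex over
$\ZZ[\pi_1(V)]$. Suppose that $2\leq i\leq n-3$ and that $\coker(d_{i+1})$ has $g$
generators. Then $V$ has a decomposition with $g$ handles of index $i$, with
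$c_{i+1}-c_i+g$ handles of index $i+1$, and with $c_j$ handles of every other
index $j$.
\end{lem}

\begin{proof}
We use the handle operations from the proof of the $s$-cobordism theorem
\cite{Ke}. Cancelling pairs can be introduced, and elementary changes of basis are
realized by handle slides. Basis elements $u\in C_{i+1}$, $e\in C_i$ with $du=e$
can be cancelled. The hypotheses on $n$, $i$ and $\pi_1$ are those needed for the
Whitney trick in the last operation.

Let $e_1,\dots,e_{c_i}$ be the basis of $C_i$, and let $v_1,\dots,v_g\in C_i$
represent generators of the cokernel. Introduce $g$ cancelling pairs of indices
$i,i+1$, with $i$-handles $f_1,\dots,f_g$. Slide so as to replace $f_l$ by
$f'_l=f_l+v_l$. Then replace each $e_j$ by an element
$e'_j=e_j-\sum_l\lambda_{jl}f'_l$ which vanishes in the cokernel, and choose $u_j$
with $du_j=e'_j$. The new module of $(i+1)$-chains is the direct sum of the free
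module on the $u_j$ and of $K=d^{-1}\langle f'_1,\dots,f'_g\rangle$. So $K$ is
projective, hence free, and the $u_j$ are part of a basis. The Whitehead group
vanishes. Therefore, after introducing further cancelling pairs of indices $i,i+1$
and changing lifts and orientations, this basis together with the further
$(i+1)$-handles is reached by slides. Now cancel all pairs $(u_j,e'_j)$ and all
the further pairs.
\end{proof}

\subsubsection{Construction of cobordisms from modules.}\label{constr}
Let $G=\ZZ^8$, so that
$$\ZZ[G]~=~\ZZ[t_1^{\pm1},\dots,t_8^{\pm1}]~.$$
Let $D$ be a compact orientable $(n-1)$-manifold made of handles of index $0,1,2$
according to the standard presentation of $G$.

\begin{defi}\label{defi:V}{\rm
Let $P$ be a $\ZZ[G]$-module with a chosen presentation
$\ZZ[G]^{a}\to\ZZ[G]^{a'}\to P\to0$, and put $\sigma(P)=a-a'$. Attach $a'$ trivial
$2$-handles to the top of $D\times[0,1]$. Each of them gives a framed $2$-sphere
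in the new upper boundary. Realize the relations of $P$ by $a$ disjoint framed
$2$-spheres, obtained by tubing together parallel copies of these spheres along
suitable arcs, and attach $3$-handles along them. Call the result $T(P)$. The
{\it cobordism of $P$} is the union $V(P)$ of two copies of $T(P)$ along their
upper boundaries. Both its ends are copies of $D$.}\hfill\qed
\end{defi}

Starting from either end, $V(P)$ is built from $a'$, $a$, $a$, $a'$ handles of the
respective indices $2$, $3$, $n-3$, $n-2$, and the inclusion of either end is an
isomorphism on $\pi_1$. There are retractions $V(P)\to T(P)\to D$, the first given
by folding and the second by collapsing the new $2$-spheres. With coefficients in
$\ZZ[G]$, the map
$$P~=~H_2(T(P),D)\to H_2(V(P),D)$$
is onto because $n-3\geq3$, and it is injective because of the folding. For a
union $V=V(P_1)\cup\dots\cup V(P_l)$ of such cobordisms, glued end to end, the
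retractions split the exact sequences of the relevant triples. Hence
\begin{equation}\label{eq:sum}
H_2(V,\partial_-V)~\cong~P_1\oplus\dots\oplus P_l~\cong~H_2(V,\partial_+V)~.
\end{equation}

Now fix $\pi=\ZZ^m$ and a homomorphism $\xi:\pi\to\RR$ whose kernel has rank at
least $8$. The kernel is a direct summand. So we can choose a basis of $\pi$ whose
first eight vectors lie in the kernel and, if $\xi\neq0$, whose last vector is
sent to a number $\lambda>0$. Identify $G$ with the span of the first eight
vectors. Put $m'=m$ if $\xi=0$ and $m'=m-1$ otherwise. Enlarge $D$ to an
orientable handlebody $H$ for the standard presentation of $\ZZ^{m'}$, and let
$N=\partial(H\times[0,1])$. Then $D\subset N$ and $\pi_1(N)=\ZZ^{m'}$. We define a
closed $n$-manifold $W_\circ$ with fundamental group $\pi$, and a Morse form
$\omega_\circ$ in the class $\xi$.
\begin{itemize}
\item[(a)] If $\xi=0$, then $W_\circ$ is the double of $H\times[0,1]$ and
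$\omega_\circ$ is the differential of the Morse function given by the doubled
handle decomposition. It has $N$ as a regular level.
\item[(b)] If $\xi\neq0$, then $W_\circ=N\times\RR/\ZZ$ and
$\omega_\circ=\eta+\lambda\,d\theta$, where $\eta$ is a closed form on $N$ which
represents $\xi|_{\ZZ^{m'}}$ and vanishes near $D$.
\end{itemize}
In both cases $\omega_\circ$ is perfect, and neither $\omega_\circ$ nor
$-\omega_\circ$ has a zero of index $3$. In a collar of $N$ there is a slab
$D\times[0,1]$ on which $\omega_\circ$ is a positive constant times the
differential of the second coordinate. Let $W(P_1,\dots,P_l)$ be the closed
orientable manifold obtained by replacing this slab with
$V(P_1)\cup\dots\cup V(P_l)$.

\begin{prop}\label{prop:glue}
Write $W=W(P_1,\dots,P_l)$, $P=\bigoplus P_j$, $\sigma=\sum\sigma(P_j)$ and
$\nu=\dim_\kappa(\kappa\otimes_{\ZZ[G]}P)$, where $G$ acts trivially on
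$\kappa$.\\
{\rm (i)} $\pi_1(W)=\pi$, and the cokernel of $d_3$ in
$\Lambda_{\pm\xi}\otimes C(W)$ is stably isomorphic to
$\Lambda_{\pm\xi}\otimes_{\ZZ[G]}P$.\\
{\rm (ii)} $b(W,\xi)=b(W_\circ,\xi)+4\nu+2\sigma$.\\
{\rm (iii)} We have
$$2\delta(\Lambda_\xi\otimes P)+2\delta(\Lambda_{-\xi}\otimes P)~\leq~
\mm(W,\xi)-b(W,\xi)~\leq~4(\mu(P)-\nu)~.$$
\end{prop}

\begin{proof}
(i) Choose disjoint intervals $I_1,\dots,I_l\subset[0,1]$. Attach
$T(P_j)\times I_j$ to the top of $W_\circ\times[0,1]$ along $D\times I_j$, for
each $j$. This gives an $(n+1)$-dimensional cobordism $\Omega$ from $W_\circ$ to
$W$ with handles of index $2$ and $3$. Its chain complex $C(\Omega)$ is the direct
sum of $C(W_\circ)$ and of the presentations of the modules $\Lambda\otimes P_j$,
placed in degrees $3$ and $2$. Seen from $W$, the handles have index at least
$n-2\geq4$. Thus $W$ and $\Omega$ have the same fundamental group, and stably the
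same cokernel of $d_3$. After tensoring with $\Lambda_{\pm\xi}$ the contribution
of $W_\circ$ to this cokernel is stably free, by Lemma \ref{lem:lower} (i) applied
to $\pm\omega_\circ$.\\
(ii) The presentations contribute $\nu$ to the second Betti number of $\Omega$ and
$\nu+\sigma$ to the third. In degrees at most $n-4$ the Betti numbers of $W$ and
$\Omega$ agree. For $n\geq7$ the formula now follows by duality. For $n=6$ duality
determines all the Betti numbers except $b_3$. As
$\chi(W)=\chi(W_\circ)-2\sigma$, we get $b_3(W,\xi)=b_3(W_\circ,\xi)+2\nu+2\sigma$,
and the formula follows again.\\
(iii) The first inequality follows from (i) and Lemma \ref{lem:lower} (iii). For
the second, put $g=\mu(P)$ and order the handles of $V=\bigcup V(P_j)$ by their
indices. By (\ref{eq:sum}) we may apply Lemma \ref{lem:cancel} with $i=2$, first
to $V$ and then to $V$ turned upside down. The resulting decomposition has
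$4g+2\sigma$ handles. It gives a Morse function $V\to[0,1]$ which agrees near
$\partial V$ with the second coordinate of the slab. A constant multiple of its
differential fits together with $\omega_\circ$ to a Morse form on $W$. This form
has class $\xi$, because $\pi$ is generated by loops which avoid the slab, the
slab being a neighbourhood of a $2$-complex. It has $b(W_\circ,\xi)+4g+2\sigma$
zeros, and we conclude by (ii).
\end{proof}

\subsection{Direct powers of one module}\label{powers}

By (\ref{eq:sum}), gluing $k$ copies of the cobordism $V(Q)$ corresponds to
forming the direct sum $Q^k$. We need one module $Q$ whose powers encode a given
set, with lower bounds which survive both stabilization and Novikov completion.

\begin{prop}\label{prop:module}
Let $A$ be a recursively enumerable set of positive integers. There are a quotient
ring $R$ of $\ZZ[G]$ in which $t_1-1$ is invertible, and a projective $R$-module
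$Q$ of rank $8$, with the following properties for every square-free $k\geq1$.
\begin{itemize}
\item[(i)] If $k\in A$, then $Q^k$ is generated by $8k+2$ elements.
\item[(ii)] Let $G$ be a direct summand of $\pi=\ZZ^m$, let $\xi:\pi\to\RR$ vanish
on $G$, and let $j\geq0$. Then $(\Lambda_\xi\otimes Q^k)\oplus\Lambda_\xi^j$ needs
at least $8k+2+j$ generators. If $k\notin A$, it needs at least $8k+3+j$.
\end{itemize}
\end{prop}

\begin{rem}\label{rem:credit}{\rm
(a) Hilbert's tenth problem was used by \v Cadek, Kr\v c\'al, Matou\v sek,
Vok\v r\'inek and Wagner \cite{CKMVW} to show that extendability of maps is
undecidable. Manin and Weinberger \cite{MW} used it to show that immersibility in
even codimension is undecidable in a range of dimensions. There the Euler class of
a normal bundle must be a square root of a given Pontryagin class. Lemma
\ref{lem:bundle} below is a low-dimensional version of their idea.\\
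(b) The comparison of projective modules with real vector bundles, and in
particular Lemma \ref{lem:ring} (ii), is due to Swan \cite{Sw1}. It requires the
inversion of functions which depend on the bundle. Here the ring has to be fixed
before $k$ and the solution of the equations are known, since otherwise the
cobordism would depend on them. This is achieved by a finite generation argument
in $K_0$.}\hfill\qed
\end{rem}

The ring $R$ will consist of continuous functions on a $4$-dimensional polyhedron
$X\subset\RR^6$, and $Q$ will define a vector bundle $E$ on $X$. A set of $8k+2$
generators of $Q^k$ gives a plane bundle complementary to $kE=E\oplus\dots\oplus E$.
We choose the cup product of $X$ so that such a bundle exists only for $k\in A$.
Conversely, all oriented plane bundles on $X$ are tensor products of finitely many
complex line bundles and their inverses. Their algebraic classes lie in a finitely
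generated group, so finitely many denominators suffice to make all the topological
relations between these classes hold algebraically.

\begin{proof}[Proof of Proposition \ref{prop:module}]
We begin with the equations.

\begin{lem}\label{lem:eq}
There are non-zero integral quadratic forms $q_1,\dots,q_s$ in
$x=(x_1,\dots,x_r)$, containing no monomial $x_a^2$, such that for square-free $k$
the system
$$q_1(x)=k~,\qquad q_2(x)=\dots=q_s(x)=0\eqno{(*_k)}$$
has a solution in $\ZZ^r$ if and only if $k\in A$.
\end{lem}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, there is an
integer polynomial $f$ such that a positive integer $x_2$ belongs to $A$ if and
only if $f(x_2,x_4,x_5,\dots)=0$ is solvable in integers. By introducing new
unknowns for products, replace this equation by a system of degree at most $2$.
Make each equation homogeneous of degree $2$ by means of an unknown $x_1$, and add
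the equations
$$x_1x_2~=~k~,\qquad x_1x_3-x_2^2~=~0~.$$
If $k\in A$ there is a solution with $x_1=1$. Conversely, in any solution $x_1$
divides $x_2^2$, and it is prime to $x_2$ because $k$ is square-free. So
$x_1=\pm1$. After changing all signs if necessary we have $x_1=1$ and $x_2=k$,
whence $k\in A$.

To remove the squares, introduce a second copy $x'_a$ of each unknown, with the
equations $x_2(x_1-x'_1)=0$ and $x_1(x_a-x'_a)=0$ for $a\neq1$. As $x_1x_2\neq0$,
these force $x'_a=x_a$. Then replace each $x_a^2$ by $x_ax'_a$.
\end{proof}

\begin{lem}\label{lem:X}
There is a compact $4$-dimensional polyhedron $X\subset(1,\infty)^6$, containing
polyhedral $2$-spheres $S_1,\dots,S_r$, with the following properties. Evaluation
on these spheres identifies $H^2(X;\ZZ)$ with $\ZZ^r$. Moreover $H^4(X;\ZZ)=\ZZ^s$
and
$$x\smile x~=~2\,(q_1(x),\dots,q_s(x))\qquad(x\in H^2(X;\ZZ))~.$$
\end{lem}

\begin{proof}
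Write $q_j$ as a sum of terms $\pm x_ax_b$, with repetitions. Let $Y_j$ be a
connected sum of copies of $S^2\times S^2$, one for each term. Take the disjoint
union of $Y=\coprod Y_j$ and of spheres $S_1,\dots,S_r$. For each term
$\pm x_ax_b$ attach two cylinders $S^2\times[0,1]$. The first joins the first
factor sphere of the corresponding summand to $S_a$ with degree $1$. The second
joins the second factor sphere to $S_b$ with degree $\pm1$. Let $X'$ be the
resulting polyhedron. The Mayer--Vietoris sequence gives $H^2(X')=\ZZ^r$. Since
$X'\setminus Y$ has dimension $3$, we have $H^4(X')=H^4(Y)=\ZZ^s$. The formula for
$x\smile x$ follows by restricting to each $Y_j$.

Embed $Y$ piecewise linearly in $\RR^5\times\{0\}$, each $Y_j$ bounding a boundary
connected sum of copies of $S^2\times D^3$. Triangulate $X'$ so that $Y$ is a full
subcomplex and this embedding is linear on simplices. Perturb the vertices of $Y$
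slightly into general position in $\RR^5\times\{0\}$, and send the other vertices
to generic points of $\RR^5\times(0,\infty)$. Then any seven or fewer vertices,
not all in $Y$, are affinely independent. The linear extension $X'\to\RR^6$ embeds
$Y$ and sends $X'\setminus Y$ into the open half-space. Two distinct points of
$X'\setminus Y$ can have the same image only if they are interior to disjoint
$3$-simplices. The eight vertices of such a pair satisfy only one affine relation,
so each pair gives at most one double point. The image $X$ is thus obtained from
$X'$ by identifying finitely many points, which does not change the cohomology in
degrees $\geq2$. Translate $X$ into $(1,\infty)^6$.
\end{proof}

Let $c=(1,0,\dots,0)\in H^4(X)$. The real bundle underlying the quaternionic Hopf
bundle on $S^4$ has $p_1$ equal to twice a generator. Since $\dim X=4$, there is a
map $\varphi_0:X\to S^4$ which pulls this generator back to $-4c$. Let $E$ be the
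sum of the pullback of the Hopf bundle and a trivial bundle of rank $4$. Then $E$
has rank $8$, its first two Stiefel--Whitney classes vanish, and $p_1(E)=-8c$. For
$x\in H^2(X)$ let $F_x$ be the oriented plane bundle with Euler class $x$.

\begin{lem}\label{lem:bundle}
Let $k\geq1$.\\
{\rm (i)} If $F$ is a bundle of constant rank and $F\oplus kE$ is stably trivial,
then $F$ has rank at least $2$. If the rank is $2$, then $F\cong F_{2x}$ for a
solution $x$ of $(*_k)$.\\
{\rm (ii)} If $x$ is a solution of $(*_k)$, then $F_{2x}\oplus kE$ is stably
trivial.
\end{lem}

\begin{proof}
The class $p_1$ is additive because $H^4(X)$ has no torsion. Also
$$p_1(F_{2x})~=~4\,x\smile x~=~8\,(q_1(x),\dots,q_s(x))~.$$
(i) The bundle $F$ is orientable and $p_1(F)=8kc\neq0$, so its rank is at least
$2$. If the rank is $2$, the Euler class is even, because the second
Stiefel--Whitney class vanishes. The displayed formula then gives $(*_k)$.\\
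(ii) The bundle $F_{2x}\oplus kE$ is spin, hence stably trivial over the
$3$-skeleton. The remaining obstruction $o\in H^4(X;\pi_3(SO))=H^4(X;\ZZ)$
satisfies $2o=\pm p_1$ \cite{MK}. Here $p_1=0$, so $o=0$.
\end{proof}

We now make the bundles algebraic. The basis classes of $H^2(X)$ have square zero,
since the $q_j$ contain no squares. On a $4$-complex the square is the only
obstruction to deforming a map to $\mathbb{CP}^\infty$ into $S^2$. So these
classes are pulled back from the generator by maps
$\varphi_1,\dots,\varphi_r:X\to S^2$. By polynomial approximation and clearing of
denominators we may assume that
$$\varphi_a~=~\Phi_a/w_a~,\qquad w_a~=~|\Phi_a|>0\ \hbox{ on }X
\qquad(0\leq a\leq r)~,$$
where $\Phi_a$ is a vector of integer polynomials in the coordinates
$t=(t_1,\dots,t_6)$. Inside the ring $C^0(X)$ of continuous real functions let
$$B~=~\ZZ[t,w_0,\dots,w_r]~,\qquad w~=~w_0+\dots+w_r~,$$
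and let $B_+$ be the set of elements of $B$ which are everywhere positive on $X$.

\begin{lem}\label{lem:ring}
Let $h\in B_+$.\\
{\rm (i)} There is $u\in\ZZ[t,w]\cap B_+$ such that
$B[1/h]\subset\ZZ[t,w,1/u]$.\\
{\rm (ii)} If a class in $K_0(B[1/h])$ vanishes in $KO(X)$, then it vanishes in
$K_0(B[1/hh'])$ for some $h'\in B_+$.
\end{lem}

\begin{proof}
(i) For $\epsilon\in\{\pm1\}^{r+1}$ put $w^\epsilon=\sum\epsilon_aw_a$. The
polynomials
$$\Pi(T)~=~\prod_\epsilon(T-w^\epsilon)~,\qquad
\Pi_a(T)~=~\sum_\epsilon\epsilon_aw_a\prod_{\epsilon'\neq\epsilon}
(T-w^{\epsilon'})$$
are formally invariant under each change of sign of a $w_b$. Their coefficients
are therefore integer polynomials in the $w_b^2$, and lie in $\ZZ[t]$. Since $w$
is everywhere larger than all the other $w^\epsilon$, the function
$\Delta=\Pi'(w)\in\ZZ[t,w]$ is positive. We have
$\Delta w_a=\Pi_a(w)\in\ZZ[t,w]$. Hence $\Delta^jh\in\ZZ[t,w]$ for large $j$, and
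we can take $u=\Delta\cdot\Delta^jh$.\\
(ii) After adding free modules, the class is the difference of the images of two
idempotent matrices $p,p'$ over $B[1/h]$ which define isomorphic bundles. Express
an isomorphism and its inverse by continuous matrices. Approximate these by
matrices of rational polynomials, and clear denominators. We obtain matrices
$U,U'$ over $\ZZ[t]$ such that $p'Up$ and $pU'p'$ are bundle isomorphisms between
the two images. The determinants of
$$pU'p'Up+1-p\qquad\hbox{and}\qquad p'UpU'p'+1-p'$$
vanish nowhere on $X$. Let $h'\in B_+$ be the square of their product, multiplied
by a large power of $h$. Over $B[1/hh']$ both matrices are invertible, so $p'Up$
is an isomorphism between the images.
\end{proof}

Put $h_0=2(t_1-1)w_0\cdots w_r\in B_+$ and $B_0=B[1/h_0]$. Write
$\varphi_a=(\varphi'_a,\varphi''_a)$, with values in $\RR\oplus\mathbb H$ for
$a=0$ and in $\RR\oplus\mathbb C$ for $a\geq1$. The matrices
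$$\frac12\begin{pmatrix}1+\varphi'_a&\varphi''_a\\[1ex]
\overline{\varphi''_a}&1-\varphi'_a\end{pmatrix}$$
are idempotent, and their images are the pullbacks of the Hopf bundles. For $a=0$
we regard the matrix as an $8\times8$ matrix over $B_0$. The sum $Q_0$ of its
image and of $B_0^4$ is a projective $B_0$-module of rank $8$ which defines $E$.
For $a\geq1$ the matrix has entries in $B_0[\sqrt{-1}]$, trace $1$ and determinant
$0$, so its image is an invertible module. Let $L_a$ be this module or its
inverse, chosen so that its first Chern class is the $a$-th basis class. For
$x\in\ZZ^r$ let $\mathcal F_x$ be the projective $B_0$-module underlying
$\bigotimes_aL_a^{\otimes x_a}$. It defines the bundle $F_x$.

An invertible summand $L$ of a free module of rank $2$ has complement $L^{-1}$, as
one sees by taking determinants. Thus $[L_a]+[L_a]^{-1}=2$, or $([L_a]-1)^2=0$, in
the ring $K_0(B_0[\sqrt{-1}])$. Consequently
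$$\Big[\bigotimes_aL_a^{\otimes x_a}\Big]~=~\prod_a\big(1+x_a([L_a]-1)\big)$$
lies, for every $x$, in the subgroup spanned by $2^r$ fixed products. Restriction
of scalars is additive. It follows that the subgroup $\Gamma\subset K_0(B_0)$
generated by $[B_0]$, $[Q_0]$ and {\em all} the $[\mathcal F_x]$ is finitely
generated. So is the kernel of $\Gamma\to KO(X)$. By Lemma \ref{lem:ring} (ii)
there is a single multiple $h\in B_+$ of $h_0$ such that this whole kernel maps to
zero in $K_0(B[1/h])$. With $u$ as in Lemma \ref{lem:ring} (i), define
$$R~=~\ZZ[t_1^{\pm1},\dots,t_6^{\pm1},w^{\pm1},u^{\pm1}]\subset C^0(X)~,
\qquad Q~=~R\otimes_{B_0}Q_0~.$$
The ring $R$ is a quotient of $\ZZ[G]$, by $t_7\mapsto w$ and $t_8\mapsto u$. It
contains $B[1/h]$, so $t_1-1$ is invertible in it.

We prove (i). Let $x$ solve $(*_k)$. By Lemma \ref{lem:bundle} (ii) the class
$[\mathcal F_{2x}]+k[Q_0]-(8k+2)[B_0]\in\Gamma$ vanishes in $KO(X)$, hence in
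$K_0(R)$. Thus $(R\otimes\mathcal F_{2x})\oplus Q^k$ is stably free of rank
$8k+2\geq10$. Over a commutative noetherian ring, a stably free module of rank
greater than the Krull dimension is free \cite[Chapter IV]{Ba}. Since
$\dim R\leq9$, our module is free, and so $Q^k$ has $8k+2$ generators.

We prove (ii). Suppose that $(\Lambda_\xi\otimes Q^k)\oplus\Lambda_\xi^j$ has $g$
generators. Write $\pi=G\times G'$. Sending $G$ to $R\subset C^0(X)$ and
$\gamma\in G'$ to $z^{-\xi(\gamma)}$ defines a ring homomorphism
$\Lambda_\xi\to C^0(X)((z))$. Let $p$ be an idempotent matrix over $C^0(X)$ whose
image is the bundle $kE\oplus\RR^j$. Over $C^0(X)((z))$ the image of $p$ has $g$
generators. So there are matrices $U,U'$ over this ring, $U$ having $g$ columns,
with $pUU'p=p$. Choose $\tau>0$ such that all the exponents in $U$ and $U'$ are at
least $-\tau$. Let $U_0,U'_0$ be obtained by deleting the terms of exponent
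greater than $\tau$. Then $pU_0U'_0p-p$ is a finite sum of terms with strictly
positive exponents. Substitute a small real number $\varepsilon>0$ for $z$. As $X$
is compact, $pU_0(\varepsilon)U'_0(\varepsilon)p$ is an automorphism of the bundle
$kE\oplus\RR^j$. Therefore $pU_0(\varepsilon)$ maps the trivial bundle of rank $g$
onto $kE\oplus\RR^j$. Its kernel $F$ has rank $g-8k-j$, and $F\oplus kE$ is stably
trivial. By Lemmas \ref{lem:bundle} (i) and \ref{lem:eq} this rank is at least
$2$, and it is at least $3$ if $k\notin A$.
\end{proof}

\subsection{Sharpness of the Morse and Novikov inequalities}\label{main}

We now combine the two preceding subsections.

\begin{undtheo}\label{theo:main}
Let $n\geq6$, and let $\xi:\ZZ^m\to\RR$ be a homomorphism, possibly zero, whose
kernel has rank at least $8$. Let $A$ be a recursively enumerable set of positive
integers. There are a closed $n$-manifold, a two-sided hypersurface $N$ in it, and
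a cobordism from $N$ to itself, with the following property. The manifold $W_k$
obtained by cutting along $N$ and inserting $k$ copies of the cobordism is
orientable, it has fundamental group $\ZZ^m$, and for square-free $k$
$$\begin{array}{ll}
\mm(W_k,\xi)~=~b(W_k,\xi)&\hbox{ if }k\in A~,\\[1ex]
\mm(W_k,\xi)~\geq~b(W_k,\xi)+4&\hbox{ if }k\notin A~.
\end{array}$$
The number $b(W_k,\xi)$ is an affine function of $k$ and does not depend on the
field $\kappa$.

In particular, for closed $n$-manifolds with fundamental group $\ZZ^m$ there is no
algorithm which computes $\mm(W,\xi)$, and none which decides whether the class
$\xi$ contains a perfect Morse form.
\end{undtheo}

\begin{rem}{\rm
(a) Only two fixed pieces are used, so a triangulation or a handle decomposition
of $W_k$ can be written down from $k$, and its size is linear in $k$. The
conclusion does not depend on how manifolds are encoded.\\
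(b) For $\xi=0$, independence of $\kappa$ means that $H_*(W_k;\ZZ)$ has no
torsion. So $b(W_k,0)$ is also the bound given by the Morse inequalities with
torsion terms, which is the bound attained in Smale's theorem.}\hfill\qed
\end{rem}

\begin{proof}
Let $Q$ be given by Proposition \ref{prop:module}, and let $\triv$ denote $\ZZ$
with the trivial action of $G$. Fix presentations of $Q\oplus\triv^8$ and of
$\triv^2$, and put
$$W_k~=~W(\,\underbrace{Q\oplus\triv^8,\dots,Q\oplus\triv^8}_{k}\,,\triv^2)~.$$
This is obtained from $W(\triv^2)$ by inserting $k$ copies of
$V(Q\oplus\triv^8)\cup(\overline{N\setminus D}\times[0,1])$. The module of
Proposition \ref{prop:glue} is
$$P~=~Q^k\oplus\triv^{8k+2}~.$$
The element $t_1-1$ is invertible in $R$ and acts as zero on $\triv$. Hence
$\kappa\otimes Q=0$ and $\nu=8k+2$ for every $\kappa$, and the assertion about
$b(W_k,\xi)$ follows from Proposition \ref{prop:glue} (ii). For the same reason
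$\ZZ[G]\to R\times\ZZ$ is onto, so that
$$\mu(P)~=~\max\{\mu(Q^k),\,8k+2\}~.$$
If $k\in A$, then $\mu(P)=\nu$ by Proposition \ref{prop:module} (i). If
$k\notin A$, then Proposition \ref{prop:module} (ii), applied to the quotient
$Q^k$ of $P$ and to both $\xi$ and $-\xi$, gives
\begin{equation}\label{eq:defect}
\delta_2(W_k,\pm\xi)~=~\delta(\Lambda_{\pm\xi}\otimes P)~\geq~(8k+3)-\nu~=~1~.
\end{equation}
Both estimates now follow from Proposition \ref{prop:glue} (iii). For the last
assertion take for $A$ a set of primes which is recursively enumerable and not
recursive.
\end{proof}

\section{Applications}\label{sec:two}

\subsection{The size of a minimal Morse complex}\label{size}

In this subsection and the next, $W_k$ are the manifolds of Theorem
\ref{theo:main} with $\pi=G=\ZZ^8$ and $\xi=0$, and $A$ is a recursively
enumerable, non-recursive set of primes. Logical complexity often forces geometric
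complexity, a principle developed by Nabutovsky \cite{Na}. Here we cannot argue by
a search through all complexes of bounded size, because a bound on the number of
flow lines does not bound their homotopy classes. We use instead the following
theorem of Khovanskii \cite{Kh}, which does not depend on degrees. {\em A system
of $v$ real Laurent polynomial equations in $v$ unknowns, involving $K$ monomials
in all, has at most $2^{K(K-1)/2}(v+1)^K$ nondegenerate solutions with positive
coordinates.}

\begin{theo}\label{theo:size}
For every computable function $\psi$ there are infinitely many $k$ with the
following property. The manifold $W_k$ has a perfect Morse function, but every
Morse--Smale pair $(f,\alpha)$ on $W_k$ with $f$ perfect has more than $\psi(k)$
flow lines joining critical points of index $3$ to critical points of index $2$.
\end{theo}

\begin{proof}
Let $f$ be perfect and let $\ell$ be the number of these flow lines. We shall show
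that $(*_k)$ has a solution with
\begin{equation}\label{eq:height}
\max_a|x_a|~\leq~\exp(C\ell^2)~,
\end{equation}
where $C$ does not depend on $k$, $f$ or $\alpha$. The theorem follows. Indeed, if
$\ell\leq\psi(k)$ could be achieved for all but finitely many $k\in A$, then a
finite search for solutions would decide membership in $A$.

Let $d$ be the matrix of the differential $d_3$ in the $\ZZ[G]$-coefficient Morse
complex of $(f,\alpha)$. It has $c_2$ rows, and its entries contain at most $\ell$
monomials altogether. By Proposition \ref{prop:glue} (i) there is an isomorphism
$$\coker(d)\oplus\Lambda^i~\cong~Q^k\oplus\triv^{8k+2}\oplus\Lambda^j~.$$
As $f$ is perfect, $\kappa\otimes d=0$, and so $c_2+i=8k+2+j$. Now tensor with
$C^0(X)$, which kills $\triv$. At each point of $X$ the real matrix obtained from
$d$ has a cokernel of dimension $8k+j-i=c_2-2$. Its image is thus a plane bundle
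$F\subset X\times\RR^{c_2}$, and $F\oplus kE$ is stably trivial. By Lemma
\ref{lem:bundle}, $F\cong F_{2x}$ for a solution $x$ of $(*_k)$. Note also that
$\ell\geq1$.

A linear form $\zeta$ on $\RR^{c_2}$ restricts to a section of the dual of $F$,
and these sections span each fibre. The bundle is smooth over each triangle of
$S_a$. By Sard's theorem we can choose $\zeta$ so that the zeros of the section on
$S_a$ are interior to triangles and nondegenerate. There are at least $2|x_a|$ of
them. Near one such zero, two columns $d',d''$ of $d$ form a basis of $F$. The
zero is then a nondegenerate positive solution of the following system in the
$r+9$ unknowns $t_1,\dots,t_6,w_0,\dots,w_r,w,u$:
\begin{itemize}
\item[] four affine equations in $t$ defining the plane of the triangle;
\item[] the $r+1$ equations $w_b^2=|\Phi_b(t)|^2$;
\item[] the equation $w=\sum w_b$, and the expression of $u$ as a polynomial in
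$t,w$;
\item[] the equations $\zeta(d')=\zeta(d'')=0$.
\end{itemize}
Only the last two equations depend on $k$ and $(f,\alpha)$, so the system has at
most $\ell+K_0$ monomials for a constant $K_0$. The number of triangles is fixed,
and there are at most $\ell^2$ pairs of non-zero columns. Khovanskii's bound now
gives (\ref{eq:height}).
\end{proof}

\subsection{Lagrangian intersections}\label{lagr}

Let $\mathcal A(W)$ be the least number of points in which the zero section of
$T^*W$ meets a Hamiltonian image of itself, the intersection being transverse.
Graphs of differentials show that $\mathcal A(W)\leq\mm(W)$. The lower bound of
Lemma \ref{lem:lower} (ii) holds for every free complex in the given chain
homotopy type, so it applies to this problem too.

\begin{cor}
For square-free $k$ we have $\mathcal A(W_k)=b(W_k,0)$ if and only if $k\in A$.
Hence, for each $n\geq6$, the number $\mathcal A(W)$ is not computable for closed
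$n$-manifolds with fundamental group $\ZZ^8$.
\end{cor}

\begin{proof}
A Hamiltonian image of the zero section has a generating function which is
quadratic at infinity \cite{Si}. If the intersection is transverse, this function
is Morse and its critical points correspond to the intersection points. Its Morse
complex over $\Lambda$ is chain equivalent to $C(W_k)$ with a shift of degree
\cite{EG}, \cite{Da}. By Lemma \ref{lem:lower} (ii),
$$b(W_k,0)+2\delta_2(W_k,0)~\leq~\mathcal A(W_k)~\leq~\mm(W_k)~.$$
Now use Theorem \ref{theo:main} for $k\in A$ and (\ref{eq:defect}) for
$k\notin A$.
\end{proof}

\subsection{Circle-valued functions}\label{circle}

Let $f:W\to S^1$ be surjective on $\pi_1$. Cutting $W$ along a regular level gives
a fundamental domain for the infinite cyclic cover. Gluing $k$ copies of it in a
cycle gives the $k$-fold cyclic cover $W^{(k)}$, with a lift
$f^{(k)}:W^{(k)}\to S^1$. We write $\mm(f^{(k)})$ for the least number of critical
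points of a Morse function homotopic to $f^{(k)}$. By the assembly theorem of
\cite{CR}, finitely many algebraic data on one fundamental domain determine the
isomorphism type of the Novikov complex of a Morse function $f$, and hence those
of all its lifts. The next result shows that the numbers $\mm(f^{(k)})$ cannot be
computed from these data, or from any other finite amount of information.

\begin{theo}\label{theo:covers}
Let $n\geq6$ and let $A$ be a recursively enumerable set of positive integers.
There are a closed $n$-manifold $W$ with $\pi_1(W)=\ZZ^9$, a map $f:W\to S^1$
which is surjective on $\pi_1$, and an integer $\beta$, such that for all
square-free $k$
$$\begin{array}{ll}
\mm(f^{(k)})~=~\beta k+8&\hbox{ if }k\in A~,\\[1ex]
\beta k+12~\leq~\mm(f^{(k)})~\leq~\beta k+36&\hbox{ if }k\notin A~.
\end{array}$$
In particular, $W$ can be chosen so that $k\mapsto\mm(f^{(k)})$ is not computable.
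\end{theo}

\begin{proof}
In \S\ref{constr} take $\pi=G\times\ZZ$ and let $\xi$ be the projection to $\ZZ$.
Let $W=W(Q)$ and let $f$ represent $\xi$. The $k$-fold cyclic cover of
$W_\circ=N\times S^1$ is again $N\times S^1$, and it contains $k$ parallel copies
of the slab. Hence $W^{(k)}=W(Q,\dots,Q)$, and $f^{(k)}$ represents the class
$\xi$ of this manifold. In Proposition \ref{prop:glue} we have $P=Q^k$, $\nu=0$
and $b(W^{(k)},\xi)=2k\sigma(Q)$. Put $\beta=2\sigma(Q)+32$.

By Proposition \ref{prop:module} (ii), both defects
$\delta(\Lambda_{\pm\xi}\otimes Q^k)$ are at least $8k+2$, and at least $8k+3$ if
$k\notin A$. If $k\in A$, then $\mu(Q^k)\leq8k+2$. In every case
$\mu(Q^k)\leq8k+9$, by Forster's bound \cite{Fo}
\begin{equation}\label{eq:forster}
\mu(P)~\leq~\max\{\mu(P_{\mathfrak p})+\dim S/\mathfrak p\ :\
P_{\mathfrak p}\neq0\}
\end{equation}
for a finitely generated module $P$ over a commutative noetherian ring $S$.
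Proposition \ref{prop:glue} (iii) gives the result.
\end{proof}

\subsection{The infinite cyclic group}\label{cyclic}

Some lower bound on the rank is necessary in Theorem \ref{theo:main}. For
$\pi=\ZZ$ the place of the Euler class is taken by an ideal class, and whether an
ideal class vanishes can be decided.

\begin{theo}\label{theo:Z}
There is an algorithm which computes $\mm(W)$ from a triangulation of a closed
smooth manifold $W$ of dimension $n\geq6$ with $\pi_1(W)=\ZZ$.
\end{theo}

\begin{rem}{\rm
Formulas which express Morse numbers by numbers of generators of modules, such as
(\ref{eq:formula}) below, go back to Sharko \cite{Sh}. What has to be shown is
that these numbers can be computed. Ideal classes of modules over
$\ZZ[t^{\pm1}]$ were introduced by Fox and Smythe \cite{FS}, and ideal classes
were used by Kearton and Wilson \cite{KW} to bound the number of generators of a
knot module. Lemma \ref{lem:crit} shows, by arguments of Forster \cite{Fo} and
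Serre \cite{Se}, that one ideal class is the complete obstruction.}\hfill\qed
\end{rem}

\begin{proof}
Take $\kappa=\ZZ/2$ and $\Lambda=\ZZ[t^{\pm1}]$. Remove from $W$ open tubular
neighbourhoods of two disjoint circles, each generating $\pi_1(W)$. What remains
is a cobordism $V$ whose ends both have the same fundamental group as $V$. By
handle trading \cite{Ke} it has a decomposition with all indices in $[2,n-2]$.
Choose such a decomposition with as few handles as possible. By Lemma
\ref{lem:cancel}, $c_i=\mu(\coker d_{i+1})$ for $2\leq i\leq n-3$. Putting back
the two neighbourhoods adds one handle of each of the indices $0,1,n-1,n$. For the
resulting Morse function on $W$ we have $\rho_i=\delta_i(W,0)$ when
$2\leq i\leq n-3$. The other $\rho_i$ vanish by (\ref{eq:ranks}), since
$c_i=b_i=1$ for $i=0,1,n-1,n$. Lemma \ref{lem:lower} (ii) now gives
\begin{equation}\label{eq:formula}
\mm(W)~=~b(W,0)+2\sum_{i=2}^{n-3}
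\big(\mu(\coker d_{i+1})-\dim_\kappa(\kappa\otimes\coker d_{i+1})\big)~.
\end{equation}
The right side may be evaluated on any finite free complex equivalent to $C(W)$,
for instance on the simplicial chain complex of the infinite cyclic cover. This
complex is computed from the triangulation and a cocycle generating $H^1(W;\ZZ)$.
It remains to compute $\mu(P)$ for a finitely presented $\Lambda$-module $P$.

Let $g$ be the maximum of $\mu(P_{\mathfrak p})$ over all primes, that is, the
least integer such that the Fitting ideal ${\rm Fitt}_g(P)$ equals $\Lambda$. Let
$g_0\leq g$ be the rank of $P$ over the fraction field. If $g_0=g$, then $P$ is
projective, hence free, and $\mu(P)=g$. Assume that $g_0<g$. Since $\Lambda$ has
dimension $2$, (\ref{eq:forster}) shows that $\mu(P)$ is $g$ or $g+1$.

\begin{lem}\label{lem:crit}
{\rm (i)} Suppose that $g_0\leq g-2$, and let $I={\rm Fitt}_{g-1}(P)\neq0$. Then
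$P/IP$ is projective of rank $g$ over $\Lambda/I$, and $\mu(P)=g$ if and only if
its determinant is free.\\
{\rm (ii)} Suppose that $g_0=g-1$. Let $T$ be the torsion submodule of $P$ and
$I\neq0$ its annihilator. Then $T$ is zero or an invertible $\Lambda/I$-module,
and $\mu(P)=g$ if and only if $T$ is cyclic.
\end{lem}

\begin{proof}
(i) Over $\Lambda/I$ the module $P/IP$ has ${\rm Fitt}_{g-1}=0$ and
${\rm Fitt}_g=\Lambda/I$, so it is projective of rank $g$. Since
$\dim\Lambda/I\leq1$, it is free if and only if its determinant is free
\cite[Chapter IV]{Ba}. This is clearly necessary for $\mu(P)=g$.

Conversely, let $v_1,\dots,v_g\in P$ lift a basis. We change them one at a time by
elements of $IP$, so that the modules $P_j=P/\langle v_1,\dots,v_j\rangle$ satisfy
\begin{equation}\label{eq:induct}
\mu((P_j)_{\mathfrak p})+\dim\Lambda/\mathfrak p~\leq~g-j
\qquad\hbox{if }\mathfrak p\not\supset I\hbox{ and }(P_j)_{\mathfrak p}\neq0~.
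\end{equation}
For $j=0$ this holds at $\mathfrak p=0$ because $g_0\leq g-2$, and at the other
primes because $\mu(P_{\mathfrak p})\leq g-1$ there. Assume it for some $j<g$. A
prime at which equality holds is minimal in one of the closed sets
$\{\mathfrak p:\mu((P_j)_{\mathfrak p})\geq l\}$, $l\geq1$. So there are finitely
many such primes $\mathfrak p_1,\mathfrak p_2,\dots$, and we number them so that
none is contained in a later one. Treat them in order. If $v_{j+1}$ vanishes in
the fibre of $P_j$ at $\mathfrak p_b$, add to it $\lambda v$, where $v\in P$ is
non-zero in that fibre and
$\lambda\in I\mathfrak p_1\cdots\mathfrak p_{b-1}\setminus\mathfrak p_b$. In the
end $v_{j+1}$ is non-zero in all these fibres, which gives (\ref{eq:induct}) for
$j+1$. For $j=g$ we find that $P_g$ vanishes at all primes not containing $I$. It
vanishes at the others by Nakayama's lemma, so $\mu(P)=g$.\\
(ii) The torsion-free module $P'=P/T$ has projective dimension at most $1$. For a
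maximal ideal $\mathfrak m$, a set of $g$ generators of $P_{\mathfrak m}$
therefore gives an exact sequence
\begin{equation}\label{eq:local}
0\to\Lambda_{\mathfrak m}\to\Lambda_{\mathfrak m}^g\to P'_{\mathfrak m}\to0~,
\end{equation}
whose first term maps onto $T_{\mathfrak m}$. So $T$ is locally cyclic, which is
the first assertion. If $\mu(P)=g$, the same argument applies over $\Lambda$,
where projective modules are free, and $T$ is cyclic.

Conversely, suppose that $T\cong\Lambda/I$. The module
$\mathcal E=\Ext^1(P',\Lambda)$ is finite, because $P'$ is free at the primes of
height at most $1$. It is locally generated by the class of (\ref{eq:local}), and
so it is cyclic. The extension $0\to T\to P\to P'\to0$ is locally the pushout of
(\ref{eq:local}) along a surjection. Hence its class generates
$\Ext^1(P',T)=\mathcal E/I\mathcal E$. As $\mathcal E$ is a finite product of
cyclic modules over local rings, this class lifts to a generator of $\mathcal E$.
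Let $0\to\Lambda\to P''\to P'\to0$ be the corresponding extension. Then $P''$ maps
onto $P$, it has projective dimension at most $1$, and $\Ext^1(P'',\Lambda)=0$. So
$P''$ is projective, hence free of rank $g$.
\end{proof}

The numbers $g,g_0$ and the modules in Lemma \ref{lem:crit} are computed by
Gr\"obner bases over $\ZZ$. We are left with deciding whether an invertible module
$L$ over $S=\Lambda/I$, $I\neq0$, is free. Generators lift modulo nilpotents, so
we may assume that $S$ is reduced. Its normalization $\widetilde S$ is a finite
product of finite fields, of rings $(\ZZ/p)[t^{\pm1}]$, and of rings of integers
of number fields with finitely many prime ideals inverted. The conductor
$\mathfrak c$ has finite index in $\widetilde S$. In each factor one can decide
whether a fractional ideal is principal, find a generator if it is, and find
generators of the group of units; see \cite{Co} for the number fields.

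If $\widetilde S\otimes L$ is not free, neither is $L$. Otherwise let $v$ be a
generator of $\widetilde S\otimes L$. An element of $L$ generates $L$ if and only
if it generates $\widetilde S\otimes L$, since every maximal ideal of $S$ lies
under one of $\widetilde S$. Thus $L$ is free if and only if $\epsilon v\in L$ for
some unit $\epsilon$ of $\widetilde S$. As $\mathfrak cv\subset L$, this condition
depends only on $\epsilon$ modulo $\mathfrak c$. It can be tested on the finite
image of the unit group in $\widetilde S/\mathfrak c$.
\end{proof}

\begin{rem}\label{rem:final}{\rm
(a) Theorems \ref{theo:main} and \ref{theo:covers} are consistent with Pajitnov's
theorem \cite{Pa}. Apart from his connectivity hypothesis, his open dense set of
classes depends on the manifold. Here the class is fixed first, and the
obstruction is then placed in its kernel.\\
(b) In Theorem \ref{theo:covers} the limit $\beta$ of $\mm(f^{(k)})/k$ along
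square-free $k$ is an explicit integer. All the non-computability lies in a
bounded error term. The theorem excludes exact formulas, and says nothing against
asymptotic ones.\\
(c) For $n\geq6$ the Morse number is computable when the fundamental group is
trivial \cite{Sm} or infinite cyclic, and it is not computable for $\ZZ^m$ with
$m\geq8$. The number $8$ comes from the six coordinates of $X$, the primitive
element $w$ and the denominator $u$, and there is no reason to expect it to be
optimal. We do not know the least rank for which computability fails. The
dimensions $n\leq5$ are also outside the range of Lemma
\ref{lem:cancel}.}\hfill\qed
\end{rem}

\end{document}
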